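\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\iid}{\overset{\mathrm{iid}}{\sim}}
\newcommand{\see}[1]{\noindent\emph{Proof.} #1\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\sf Exact Adaptive Minimaxity of Bayesian Predictive Densities under Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study predictive densities under Kullback--Leibler loss when a Gaussian mean has an unknown number $s$ of nonzero entries. Existing guarantees for hierarchical priors reach the minimax rate only up to a constant, and only when all signals are large. We remove both restrictions. In the normal means model, the usual hierarchical Spike-and-Slab prior attains the exact minimax constant over the entire $\ell_0$ ball, simultaneously for all $s=o(n)$ and uniformly over all ratios $r\in(0,\infty)$ of future to past variance. For fixed $r$ we determine the minimax risk up to $O(s)$. Its second term is governed by the Gaussian isoperimetric function. This term is attained adaptively by Cauchy slabs and by the hierarchical Horseshoe, but not by Laplace slabs. In sparse regression, we bound the full Kullback--Leibler risk of a Spike-and-Slab predictive density without beta-min or compatibility conditions. We also find the exact minimax risk for nearly orthogonal designs, and show that correlation among the covariates cannot increase it to first order.
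\end{abstract}

\section{Introduction}
A predictive density describes the whole distribution of a future observation, and Bayesian analysis supplies one by averaging over the posterior. When the unknown mean is sparse, a good prior has to reflect a sparsity level that is rarely known. The usual remedy is to put a hyperprior on it. This paper measures how much predictive accuracy that remedy costs.

Mukherjee and Johnstone \cite{mj15} showed that, for a fixed ratio $r$ of future to past variance, the minimax Kullback--Leibler (KL) risk over $s$-sparse vectors in $\R^n$ is asymptotic to $s\log(n/s)/(1+r)$. This constant is attained by Bayes rules under discrete priors \cite{mj22,gm}, by a uniform slab when the signals are suitably bounded \cite{mj22}, and by the Horseshoe \cite{zr}. Each of these rules is tuned with $s$. Ro\v{c}kov\'a \cite{rockova} was the first to treat unknown $s$. Her Theorem 5 bounds the risk of a hierarchical prior with a Laplace slab by a multiple of $s\log(n/s)$ when every signal exceeds a multiple of $\sqrt{\log n}$, and by a multiple of $s\log n$ otherwise. The closest later work is by Zhai and Ro\v{c}kov\'a \cite{zr}. Their adaptive bound for the hierarchical Horseshoe again requires all signals to be large. Over the full parameter space they obtain $s\log n/(1+r)$, using a fixed global scale. Adaptation with the exact constant is available for sparse Poisson means, through a plug-in estimate of $s$ \cite{ykk}. For regression, Theorem 7 of \cite{rockova} controls the total variation risk and the typical KL loss under beta-min, compatibility and eigenvalue conditions.

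We obtain four results. (1) The hierarchical prior of \cite{rockova} is \emph{exactly} asymptotically minimax, with no condition on the signals and uniformly in $r$. (2) For fixed $r$, we compute the minimax risk and the maximum risk of this prior up to $O(s)$. We do the same for the hierarchical Horseshoe of \cite{zr}, and we give a hierarchical prior that is minimax up to $O(s)$. (3) In regression, a Spike-and-Slab prior with a Jeffreys slab satisfies a KL oracle inequality for arbitrary designs. (4) We identify the minimax constant in regression and show that it can be attained adaptively. Sharp constants of this kind have been studied for point estimation \cite{sc,song,ggwm}, but we know of no earlier second-order result for sparse predictive densities, nor of an exact constant for predictive densities in sparse regression.

Section \ref{sec:means} treats normal means and Section \ref{sec:reg} treats regression. Section \ref{sec:disc} lists what remains open. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the other proofs are in the Appendix.

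\medskip\noindent{\bf Notation}
The standard normal density and distribution function are $\phi$ and $\Phi$, and $\phi_t$ is the $N(0,1/t)$ density. The letter $Z$ denotes a standard normal variable or vector, and $\|\cdot\|$ is the Euclidean norm. We write $\log^+x=\max(\log x,0)$. Positive constants $c,C$ may change from line to line and never depend on the dimensions, on $s$ or on the true parameter.

\section{Predictive Inference for Sparse Normal Means}\label{sec:means}
We observe $Y\sim N_n(\theta,I)$ and predict an independent $\wt Y\sim N_n(\theta,rI)$, with density $\pi(\wt Y\mid\theta)$. For $1\le s\le n$ let $\Theta_n(s)=\{\theta:\|\theta\|_0\le s\}$. The risk of a predictive density and the minimax risk are
$$
\rho(\theta,\hat p)=\E\log\frac{\pi(\wt Y\mid\theta)}{\hat p(\wt Y\mid Y)},\qquad R_n(s,r)=\inf_{\hat p}\sup_{\theta\in\Theta_n(s)}\rho(\theta,\hat p).
$$
Throughout, $v=r/(1+r)$, $T=1/v$ and $L=\log(\e n/s)\ge1$. Our benchmark is
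\begin{equation}\label{eq:M}
M(s,T)=s\left[\left(1-\frac1T\right)L+\frac12\log T\right].
\end{equation}
The first term is the rate of \cite{mj15}, since $1-v=1/(1+r)$. The second is the minimax risk when the support is known, and it matters when $r$ is very small.

For a prior $\Pi$, let $D_t(\theta)$ be the KL divergence from $N_n(\theta,I/t)$ to the marginal law $\Pi*N_n(0,I/t)$. Let $\hat\theta_t$ be the posterior mean given $W\sim N_n(\theta,I/t)$. The posterior predictive density under a proper prior satisfies
\begin{equation}\label{eq:identities}
\rho(\theta,\hat p)=D_T(\theta)-D_1(\theta)=\frac12\int_1^T\E\|\hat\theta_t-\theta\|^2\d t.
\end{equation}
The first equality follows from the chain rule and sufficiency \cite{glx}. The second is Theorem 1 of \cite{bgx}.

\subsection{Hierarchical Spike-and-Slab Priors}
We consider the prior
\begin{equation}\label{eq:prior}
\theta_i\mid\eta\iid(1-\eta)\delta_0+\eta\gamma,\qquad \eta\sim Beta(a,n+1),\qquad a\in\{1,2\},
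\end{equation}
with a slab of the type used by Johnstone and Silverman \cite{js}.

\begin{ass}[Slab]\label{ass:slab}
The density $\gamma$ is symmetric, and $\log\gamma$ is Lipschitz with constant $\lambda$.
\end{ass}

Laplace, logistic and Student slabs qualify. The prior in Theorem 5 of \cite{rockova} is the case of a Laplace slab with $a=2$. The proof there shows that the posterior of $\eta$ stays near $s/n$, which is why large signals are needed. We instead evaluate each of the two terms $D_t$ in \eqref{eq:identities}. Define
$$
\psi(x,\ell)=\E\min\{x^2/2+xZ,\ \ell\},\qquad \ell(x)=L+\log^+[1/\gamma(x)].
$$

\begin{lemma}\label{lem:formula}
Under \eqref{eq:prior} and Assumption \ref{ass:slab}, for every $\theta\in\Theta_n(s)$ and $r>0$,
$$
\rho(\theta,\hat p)=\sum_{i:\theta_i\ne0}\Big[\psi\big(\sqrt T|\theta_i|,\ \ell(\theta_i)+\tfrac12\log T\big)-\psi\big(|\theta_i|,\ \ell(\theta_i)\big)\Big]+O(s),
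$$
where the implied constant depends only on $\lambda$.
\end{lemma}
\see{Section \ref{sec:formula}.}

The function $\psi$ takes the cheaper of two explanations of a coordinate: as noise, at cost $x^2/2+xZ$, or as signal, at cost $\ell$. Weak signals may well pull the posterior of $\eta$ far below $s/n$. Lemma \ref{lem:formula} shows that this changes the risk by only $O(s)$. When $r$ is very large, an error of that size exceeds the benchmark, and we use the following bound instead.

\begin{lemma}\label{lem:mse}
Under \eqref{eq:prior} and Assumption \ref{ass:slab}, for every $\theta\in\Theta_n(s)$ and $t\in[1,2]$,
$$
\E\|\hat\theta_t-\theta\|^2\le 2sL+Cs\sqrt L,
$$
where $C$ depends only on $\gamma$.
\end{lemma}
\see{Section \ref{sec:mse}.}

\begin{theorem}[Exact Adaptive Minimaxity]\label{thm:main}
Let $\hat p$ be the posterior predictive density under \eqref{eq:prior} and Assumption \ref{ass:slab}. There is a constant $C$, depending only on $\gamma$, such that for all $1\le s\le n$ and all $r>0$,
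$$
(1-CL^{-1/4})\,M(s,T)\ \le\ R_n(s,r)\ \le\ \sup_{\theta\in\Theta_n(s)}\rho(\theta,\hat p)\ \le\ M(s,T)+\frac{Cs\sqrt L}{1+r}.
$$
In particular, whenever $s/n\to0$,
$$
\sup_{r>0}\ \frac{\sup_{\theta\in\Theta_n(s)}\rho(\theta,\hat p)}{R_n(s,r)}\longrightarrow1.
$$
\end{theorem}
\see{Section \ref{sec:proof}.}

\begin{remark}[Calibration]
The prior depends on neither $s$ nor $r$, and the scale of the slab needs no tuning. For fixed $r$ one could also adapt by averaging the minimax densities for all values of $s$ with fixed weights, at an additive cost of $O(\log(s+1))$. That device says nothing about hierarchical priors, and its cost does not vanish as $r\to\infty$.
\end{remark}

\subsection{The Price of a Slab}
Theorem \ref{thm:main} does not distinguish between slabs, but the next term of the risk does. We include two further priors in the comparison. The first is the hierarchical Horseshoe of \cite{zr}:
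\begin{equation}\label{eq:hs}
\theta_i\mid\sigma_i\sim N(0,\sigma_i^2),\qquad \sigma_i\mid\eta\iid C^+(0,\eta),\qquad \eta\text{ has density }n\e^{-n\eta}\text{ on }(0,\infty),
\end{equation}
where $C^+(0,\eta)$ is the half-Cauchy law with scale $\eta$. The second is \eqref{eq:prior} with a slab linked to $\eta$:
\begin{equation}\label{eq:linked}
\gamma_\eta(x)=\tfrac14\big(\e^{-|x-m_\eta|}+\e^{-|x+m_\eta|}\big),\qquad m_\eta=\sqrt{2v\log(\e/\eta)}.
\end{equation}

\begin{theorem}[Second-order Minimaxity]\label{thm:second}
Fix $r>0$ and put $z_v=\Phi^{-1}(v)$. Uniformly over $1\le s\le n$,
\begin{equation}\label{eq:second}
R_n(s,r)=s\Big[(1-v)L-\phi(z_v)\sqrt{2L}\Big]+O(s).
\end{equation}
Moreover, the excess risk $\sup_{\theta\in\Theta_n(s)}\rho(\theta,\hat p)-R_n(s,r)$ of the posterior predictive density equals
\begin{itemize}
\item[(a)] $(1-v)\,s\log[1/\gamma(\sqrt{2vL})]+O(s)$ under \eqref{eq:prior} and Assumption \ref{ass:slab};
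\item[(b)] $(1-v)\,s\log L+O(s)$ under the Horseshoe prior \eqref{eq:hs};
\item[(c)] $O(s)$ under \eqref{eq:prior} with the linked slab \eqref{eq:linked}.
\end{itemize}
The implied constants depend only on $r$ and, in (a), on $\gamma$.
\end{theorem}
\see{Section \ref{sec:second}.}

A Laplace slab with parameter $\lambda$ loses $\lambda(1-v)s\sqrt{2vL}+O(s)$, so it misses the second term of \eqref{eq:second}. A Cauchy slab and the Horseshoe lose only $(1-v)s\log L+O(s)$, so they attain it. No fixed slab achieves $O(s)$, because Assumption \ref{ass:slab} forces $\gamma(x)\to0$ as $x\to\infty$.

\begin{remark}\label{rem:thetamin}
Part (b) shows that the hierarchical Horseshoe is exactly minimax without the theta-min condition of \cite{zr}. Under that condition, which requires all signals to exceed $\sqrt{12\log n}$, our proof bounds its risk by $O(s)$ for fixed $r$. The bound in \cite{zr} is $O(s\sqrt{\log(n/s)})$.
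\end{remark}

\section{Sparse Regression in High Dimensions}\label{sec:reg}
We now observe $Y\sim N_n(X\beta_0,I)$ and predict an independent $\wt Y\sim N_m(\wt X\beta_0,I)$. The designs $X$ and $\wt X$ are fixed and have $p$ columns, and $\beta_0\in\Theta_p(s)$ has support $S_0$. The risk $\rho(\beta_0,\hat p)$ is defined as before, and $R(s)$ is the minimax risk over $\Theta_p(s)$. In all regression statements $L=\log(\e p/s)$, including in \eqref{eq:M}. For $S\subseteq\{1,\dots,p\}$ let $G_S=X_S'X_S$ and $\wt G_S=\wt X_S'\wt X_S$, and let $P_S$ be the projection onto the column span of $X_S$.

\subsection{The Jeffreys Slab}
For $\epsilon\in(0,1/3]$ put $h(k)=k\log[16p/(\epsilon k)]$, with $h(0)=0$. Consider the prior
\begin{equation}\label{eq:jeff}
\Pi(\mathrm d\beta)=\sum_S\e^{-(1+3\epsilon)h(|S|)}\det(G_S/2\pi)^{1/2}\d\beta_S\otimes\delta_0(\mathrm d\beta_{S^c}).
\end{equation}
It is improper, but its posterior is proper. A model $S$ of full rank has posterior weight proportional to $\exp\{\|P_SY\|^2/2-(1+3\epsilon)h(|S|)\}$, and given $S$ the coefficients are Gaussian around the least squares estimate. Related weights and design-dependent slabs are known to give estimation rates for arbitrary designs \cite{rt,gvz}.

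\begin{theorem}\label{thm:bayesreg}
Let $\hat p$ be the posterior predictive density under \eqref{eq:jeff}. Let $\beta_0\in\Theta_p(s)$ be such that $G_{S_0}$ is invertible.
\begin{itemize}
\item[(a)] For all designs,
$$
\rho(\beta_0,\hat p)\le\tfrac12\log\det\big(I+G_{S_0}^{-1}\wt G_{S_0}\big)+(1+3\epsilon)\,s\log\frac{16p}{\epsilon s}+2.
$$
\item[(b)] Suppose that $\wt G_{S_0}\preceq\kappa G_{S_0}$. Suppose also that $\|P_{S_0}Xb\|\le\frac\epsilon2\|Xb\|$ for every $b$ that vanishes on $S_0$ and has $\|b\|_0\le s/\epsilon$. Then, for an absolute constant $C$,
$$
\rho(\beta_0,\hat p)\le M(s,1+\kappa)+Cs(\epsilon L+1/\epsilon).
$$
\end{itemize}
\end{theorem}
\see{Section \ref{sec:bayesreg}.}

The determinant term in (a) is the minimax risk for a statistician who knows $S_0$ \cite{gx}. If the columns of $\wt X$ have norm $\sqrt m$, the AM--GM inequality bounds it by $\frac s2\log(1+m/\lambda_{\min}(G_{S_0}))$. When $\lambda_{\min}(G_{S_0})\gtrsim n/\log p$, as is essentially assumed in \cite{rockova}, a fixed $\epsilon$ therefore gives
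$$
\rho(\beta_0,\hat p)\lesssim s\,[\log(\e p/s)+\log(1+m/n)+\log\log p].
$$
This is at most the rate in Theorem 7 of \cite{rockova}, which concerns a Laplace slab. It holds for the expected KL loss and needs no beta-min, compatibility or largest-eigenvalue condition.

\subsection{The Minimax Constant}
The next result compares the two designs on sparse vectors only. Its first part allows arbitrary correlation among the columns.

\begin{theorem}\label{thm:const}
\begin{itemize}
\item[(a)] Let $1\le\bar s\le p$, and suppose that $\|\wt Xb\|^2\le\kappa\|Xb\|^2$ whenever $\|b\|_0\le2\bar s$. Then there is a single predictive density $\hat p$ such that, for all $1\le s\le\bar s$,
$$
\sup_{\beta_0\in\Theta_p(s)}\rho(\beta_0,\hat p)\le M(s,1+\kappa)+\frac{\kappa}{1+\kappa}\,s\Big(\frac12\log L+5\Big).
$$
\item[(b)] Let $\nu>0$, $T>1$ and $0\le\delta<1$. Suppose that, whenever $\|b\|_0\le2s$,
$$
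(1-\delta)\nu\|b\|^2\le\|Xb\|^2\le(1+\delta)\nu\|b\|^2\quad\text{and}\quad\|\wt Xb\|^2\ge(1-\delta)(T-1)\nu\|b\|^2.
$$
Then $R(s)\ge\big[1-C(\delta+L^{-1/2})^{1/2}\big]M(s,T)$ for an absolute constant $C$.
\end{itemize}
\end{theorem}
\see{Section \ref{sec:lower} for (b) and Section \ref{sec:upper} for (a).}

Thus, for a given $\kappa$, orthogonal designs are the hardest to first order. If $\wt X$ is a multiple of $X$, part (a) applies with $\bar s=p$ and no condition on $X$.

\begin{corollary}\label{cor:gauss}
Let $X$ and $\wt X$ have independent $N(0,1)$ entries. Put $\bar L=\log(\e p/\bar s)$ and suppose that $\bar s/p\to0$ and $\bar s\bar L=o(n\wedge m)$. With probability tending to one over the designs, uniformly in $1\le s\le\bar s$,
$$
R(s)=(1+o(1))\,s\left[\frac m{n+m}\log\frac ps+\frac12\log\Big(1+\frac mn\Big)\right],
$$
and one predictive density attains this for all such $s$. If $n=O(m)$, it can be taken to be the posterior predictive density under \eqref{eq:jeff} with $\epsilon=\bar L^{-1/2}\vee[\bar s\bar L/(n\wedge m)]^{1/4}$.
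\end{corollary}
\begin{proof}
Let $\delta=\epsilon/3$ and $k=\lceil2\bar s/\epsilon\rceil$. By Lemma 5.1 of \cite{bddw} and a union bound, $\|Xb\|^2/n$ and $\|\wt Xb\|^2/m$ lie within a factor $1\pm\delta$ of $\|b\|^2$ for all $k$-sparse $b$, except with probability at most $4\binom pk(C/\delta)^k\e^{-c\delta^2(n\wedge m)}$. This probability tends to zero. On the good event we may take $\kappa=\frac mn\frac{1+\delta}{1-\delta}$. Since $M(s,\cdot)$ is concave and vanishes at $1$, we have $M(s,1+\kappa)\le\frac{1+\delta}{1-\delta}M(s,1+m/n)$. Theorem \ref{thm:const} now gives the first claim. By polarization, $\|P_{S_0}Xb\|\le\frac\delta{1-\delta}\|Xb\|\le\frac\epsilon2\|Xb\|$ for the vectors $b$ in Theorem \ref{thm:bayesreg}(b). That theorem gives the second claim, because $\epsilon\to0$ and $\epsilon L\to\infty$.
\end{proof}

\section{Discussion}\label{sec:disc}
In the normal means model, not knowing the sparsity costs a hierarchical prior only $O(s)$. The tails of the slab matter more, and Theorem \ref{thm:second} gives their effect up to the same error. Several questions are left open. Our constants are exact only in the sparse limit, and the Horseshoe is treated only for fixed $r$. In regression, the explicit Bayes rule uses a Jeffreys slab in place of a Laplace slab, and we prove that it is exactly minimax only for nearly orthogonal designs with $n=O(m)$. The rule of Theorem \ref{thm:const}(a) has neither of these two design restrictions, but it comes from a minimax argument and is not explicit.

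\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The lower bound is Theorem \ref{thm:const}(b) with $X=I$, $\wt X=r^{-1/2}I$, $\nu=1$ and $\delta=0$. Here we prove the upper bound. Put $\eta_0=\e^{-L}=s/(\e n)$, and let $S$ be the support of $\theta$.

\subsection{Proof of Lemma \ref{lem:formula}}\label{sec:formula}
We work in a form general enough for Theorem \ref{thm:second}. Let $\theta_i\mid\eta\iid P_\eta$, where $\eta$ has density $w$. Fix $t\ge1$ and a slab $\gamma$ satisfying Assumption \ref{ass:slab}, and put
$$
F_\eta=(P_\eta*\phi_t)/\phi_t,\qquad B=(\gamma*\phi_t)/\phi_t.
$$
Suppose that, for a constant $K\ge1$,
\begin{itemize}
\item[(P1)] $F_\eta\ge\max\{\e^{-K\eta},\,(1+\eta_0B)/K\}$ for $\eta_0\le\eta\le5\eta_0/4$;
\item[(P2)] $F_\eta\le K(1\vee\eta/\eta_0)^2(1+\eta_0B)$ for all $\eta$;
\item[(P3)] $w(\eta)\le Kn(1+n\eta)\e^{-n\eta}$ and $\int_{\eta_0}^{5\eta_0/4}w\ge\e^{-Ks}$.
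\end{itemize}
The prior \eqref{eq:prior} satisfies these with an absolute $K$. Indeed, $F_\eta=1-\eta+\eta B$ and $5\eta_0/4<1/2$, which gives (P1) and (P2). The density $w$ is $(n+1)(1-\eta)^n$ or $(n+1)(n+2)\eta(1-\eta)^n$. It is at least $n\e^{-s-1}$ on $[\eta_0,5\eta_0/4]$, and (P3) follows.

\begin{lemma}\label{lem:sandwich}
Assume (P1)--(P3). Let $W\sim N_n(\theta,I/t)$ with $\theta\in\Theta_n(s)$, and let $J\supseteq S$. Then both
$$
\E\log\int\prod_{i\in J}F_\eta(W_i)\,w(\eta)\d\eta\quad\text{and}\quad\E\log\int\e^{n\eta/2}\prod_{i\in J}F_\eta(W_i)\,w(\eta)\d\eta
$$
equal $\sum_{i\in S}\E\log[1+\eta_0B(W_i)]+O(s)$, with a constant depending only on $K$.
\end{lemma}
\begin{proof}
The first quantity is at most the second. To bound the first from below, restrict the integral to $[\eta_0,5\eta_0/4]$. By (P1), the coordinates outside $S$ contribute a factor of at least $\e^{-5Kn\eta_0/4}\ge\e^{-Ks}$, and each $i\in S$ contributes at least $[1+\eta_0B(W_i)]/K$. Then apply (P3).

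To bound the second from above, note that $\E F_\eta(W_i)=1$ for $i\notin S$. Jensen's inequality conditional on $W_S$, followed by (P2), gives the bound
$$
\sum_{i\in S}\E\log[1+\eta_0B(W_i)]+s\log K+\log\int(1\vee\eta/\eta_0)^{2s}\e^{n\eta/2}w(\eta)\d\eta.
$$
Since $1\vee y\le8\e\cdot\e^{y/(8\e)}$, we have $(1\vee\eta/\eta_0)^{2s}\le(8\e)^{2s}\e^{n\eta/4}$. By (P3), the last integral is at most $20K(8\e)^{2s}$.
\end{proof}

The marginal density of $W$ is $\prod_i\phi_t(W_i)\int\prod_iF_\eta(W_i)w(\eta)\d\eta$. Lemma \ref{lem:sandwich} therefore gives
$$
D_t(\theta)=-\sum_{i\in S}\E\log\frac{\phi_t(W_i)+\eta_0(\gamma*\phi_t)(W_i)}{\phi_t(W_i-\theta_i)}+O(s).
$$
Write $W_i=\theta_i+Z/\sqrt t$. The ratio in the $i$th term is $\e^{-U}+\e^{-V}$, where
$$
U=t\theta_i^2/2+\sqrt t\,\theta_iZ,\qquad V=L-\log(\gamma*\phi_t)(W_i)+\tfrac12\log t+\log\phi(Z).
$$
Assumption \ref{ass:slab} implies $\gamma\le\lambda/2$ and, for $t\ge1$,
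\begin{equation}\label{eq:conv}
|\log(\gamma*\phi_t)(x)-\log\gamma(x')|\le\lambda|x-x'|+\log\E\,\e^{\lambda|Z|}.
\end{equation}
Hence $|V-\ell(\theta_i)-\frac12\log t|\le C(1+Z^2)$. Also $-\log(\e^{-U}+\e^{-V})$ is within $\log2$ of $\min(U,V)$. Thus
\begin{equation}\label{eq:Dt}
D_t(\theta)=\sum_{i\in S}\psi\big(\sqrt t|\theta_i|,\ \ell(\theta_i)+\tfrac12\log t\big)+O(s),
\end{equation}
with a constant depending only on $K$ and $\lambda$. Taking $t=T$ and $t=1$ in \eqref{eq:identities} proves Lemma \ref{lem:formula}. \qed

\subsection{The case when $1-v\ge L^{-1/2}/2$}\label{sec:caseone}
\begin{lemma}\label{lem:psi}
For $x\ge0$, $\ell\ge1/2$ and $0<v<1$:
\begin{itemize}
\item[(a)] $0\le\min(x^2/2,\ell)-\psi(x,\ell)\le x\,\phi\big((x-\sqrt{2\ell})/2\big)$. In particular, $\psi(x,\ell)\ge\ell-1$ if $x\ge2\sqrt{2\ell}$.
\item[(b)] $\psi(x,\ell)\le vx^2/2-x\phi(z_v)+(1-v)\ell$, with equality at $x=x_v(\ell):=\sqrt{2\ell+z_v^2}-z_v$.
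\item[(c)] $\psi(\sqrt v\,x,\ell)\ge v\,\psi(x,\ell)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x>0$ and $u=\ell/x-x/2$. The difference in (a) equals $x\,\E(Z-|u|)_+\le x\phi(u)$, and $|u|\ge|x-\sqrt{2\ell}|/2$. Also $x\phi(x/4)\le1$. For (b), bound the minimum by its first argument on $\{Z\le z_v\}$ and by its second argument elsewhere. Nothing is lost when $u=z_v$. For (c), let $f(t)=\psi(\sqrt t,\ell)=\ell-\sqrt t\,[u\Phi(u)+\phi(u)]$, with $u=\ell/\sqrt t-\sqrt t/2$. Then
$$
f'(t)=\frac{\Phi(u)}2-\frac{\phi(u)}{2\sqrt t},\qquad f''(t)=-\frac{\phi(u)}{4\sqrt t}\left[\Big(\frac12+\frac\ell t\Big)^2-\frac1t\right]\le0,
$$
because $(1/2+\ell/t)^2\ge2\ell/t$. So $f$ is concave with $f(0)=0$.
\end{proof}

Define $\Delta(x)=\psi(\sqrt Tx,\ell(x))-\psi(x,\ell(x))$ for $x\ge0$. As $\psi$ is nondecreasing and $1$-Lipschitz in $\ell$, Lemma \ref{lem:formula} gives
\begin{equation}\label{eq:Delta}
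-Cs\le\rho(\theta,\hat p)-\sum_{i\in S}\Delta(|\theta_i|)\le\frac s2\log T+Cs.
\end{equation}
The only further property of the slab that we use is
\begin{equation}\label{eq:ell}
L\le\ell(x)\le L+C\sqrt L+\lambda x.
\end{equation}
It implies that, for some $C_1\ge2$, every $x\ge C_1\sqrt L$ satisfies $x\ge2\sqrt{2\ell(x)}$. For such $x$, Lemma \ref{lem:psi}(a) gives $\Delta(x)\le1$. For $x\le C_1\sqrt L$, Lemma \ref{lem:psi}(c) gives $\Delta(x)\le(1-v)\ell(x)$. Hence
\begin{equation}\label{eq:supDelta}
\sup_x\Delta(x)\le(1-v)(L+C\sqrt L)+1.
\end{equation}
By \eqref{eq:Delta}, $\rho(\theta,\hat p)\le M(s,T)+C(1-v)s\sqrt L+Cs$. In the present case $s\le2(1-v)s\sqrt L$, so this is the required bound.

\subsection{The case when $1-v<L^{-1/2}/2$}
Now $T\le2$ and $T-1=T(1-v)\le L^{-1/2}$. By \eqref{eq:identities} and Lemma \ref{lem:mse},
$$
\rho(\theta,\hat p)\le T(1-v)s(L+C\sqrt L)\le(1-v)s(L+C'\sqrt L).
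$$
It remains only to prove Lemma \ref{lem:mse}.

\subsection{Proof of Lemma \ref{lem:mse}}\label{sec:mse}
Rescaling by $\sqrt t$ replaces the slab by $\gamma(\cdot/\sqrt t)/\sqrt t$. This preserves Assumption \ref{ass:slab}, changes $\gamma(0)$ by a bounded factor and multiplies the risk by $t\ge1$. So we may take $t=1$. Let $\mathcal S$ be the random support under the prior, and put $u_i=\Pi(i\in\mathcal S\mid Y)$. By Tweedie's formula, $\hat\theta_i=u_i(Y_i+g_i)$, where $g_i=(\log\gamma*\phi)'(Y_i)$ and $|g_i|\le\lambda$.

\emph{Signal coordinates.} Write $\Pi(A)=\Pi(\mathcal S=A)$ and $B_A=\prod_{i\in A}B(Y_i)$. The posterior of $\mathcal S$ is proportional to $\Pi(A)B_A$. For $j\notin A$,
$$
\frac{\Pi(A\cup\{j\})}{\Pi(A)}=\frac{a+|A|}{2n-|A|}\ge\frac{|A|+1}{2n}.
$$
With $k=|S\setminus A|\le s$, this gives $\Pi(A)/\Pi(A\cup S)\le(2n)^k/k!\le(2n)^s/s!\le(2\e^L)^s$. Each set $A\cup S$ arises from at most $2^s$ sets $A$. Jensen's inequality under the posterior therefore yields, for every $Y$,
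$$
\sum_{i\in S}(1-u_i)\log B(Y_i)\le\log\frac{\sum_A\Pi(A)B_{A\cup S}}{\sum_A\Pi(A)B_A}\le s(L+\log4).
$$
By \eqref{eq:conv}, $\log B(y)\ge y^2/2-\lambda|y|-C$. Put $U^2=\sum_{i\in S}(1-u_i)Y_i^2$. By Cauchy--Schwarz, $U^2/2\le\lambda\sqrt s\,U+sL+Cs$, so $U\le\sqrt{2sL}+C\sqrt s$. Since
$$
\|\hat\theta_S-\theta_S\|\le U+\|Y_S-\theta_S\|+\lambda\sqrt s,
$$
we obtain $\E\|\hat\theta_S-\theta_S\|^2\le2sL+Cs\sqrt L$.

\emph{Noise coordinates.} As in \cite{rockova}, we leave one observation out. For $i\notin S$, let $q_i$ be the posterior mean of $\eta$ given $(Y_j)_{j\ne i}$. It is independent of $Y_i$, and Bayes' rule gives $u_i=q_iB(Y_i)/[1-q_i+q_iB(Y_i)]$. Conditioning on $\mathcal S\setminus\{i\}$ shows that $q_i\le(a+n-1)/(a+2n)\le1/2$. Hence $u_i\le\min\{1,Cq_i\e^{Y_i^2/2}\}$. Splitting at $y_0=\sqrt{2\log(1/q_i)}\ge1$,
$$
\E[\hat\theta_i^2\mid q_i]\le Cq_i^2\int_0^{y_0}(1+y)^2\e^{y^2/2}\d y+C\int_{y_0}^\infty y^2\phi(y)\d y\le Cq_iy_0\le C(q_i\sqrt L+\eta_0).
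$$
The last step uses $\sqrt{\log(1/q)}\le\sqrt L+\log^+(\eta_0/q)$. By Jensen's inequality, $nq_i/2$ is at most the logarithm of the posterior mean of $\e^{n\eta/2}$ given $(Y_j)_{j\ne i}$. The expectation of that logarithm is the difference of the two quantities in Lemma \ref{lem:sandwich}, with $J=\{j:j\ne i\}$. So $\E q_i\le Cs/n$, and summing gives $\sum_{i\notin S}\E\hat\theta_i^2\le Cs\sqrt L$. \qed

\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}
In this section constants may depend on $r$. We first evaluate $\sup_x\Delta(x)$ for any slab satisfying Assumption \ref{ass:slab} and \eqref{eq:ell}.

\subsection{The least favorable signal}
Put $x_*=\sqrt{2vL}$ and $\ell_*=\ell(x_*)$. We claim that
\begin{equation}\label{eq:claim}
\sup_{x\ge0}\Delta(x)=(1-v)\ell_*-\phi(z_v)\sqrt{2L}+O(1).
\end{equation}
For bounded $L$ this follows from \eqref{eq:supDelta} and $\Delta(0)=0$, so let $L$ be large. Since $\Delta\le1$ beyond $C_1\sqrt L$, we only consider $x\le C_1\sqrt L$. There $\ell(x)=L+O(\sqrt L)$, and Lemma \ref{lem:psi}(a) gives
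$$
\Delta(x)\le g(x)+C_2\sqrt L,\qquad g(x)=\min(Tx^2/2,L)-\min(x^2/2,L).
$$
The function $g$ is nondecreasing up to $x_*$ and nonincreasing afterwards. For fixed $K_0$ and large $L$, we have $g(x_*\pm K_0)\le(1-v)L-cK_0\sqrt L$ with $c=c(v)>0$. Choose $K_0$ with $cK_0\ge C_2+1$. For $|x-x_*|>K_0$ we then have
$$
\Delta(x)\le(1-v)L-\sqrt L\le(1-v)\ell_*-\phi(z_v)\sqrt{2L}.
$$

For $x=x_*+O(1)$, we have $\ell(x)=\ell_*+O(1)$, $\sqrt Tx=\sqrt{2L}+O(1)$ and $\sqrt{2\ell_*}-x\ge c\sqrt L$. Lemma \ref{lem:psi}(a) gives $\psi(x,\ell(x))=x^2/2+O(1)$, and so
$$
\Delta(x)=\psi(\sqrt Tx,\ell_*)-x^2/2+O(1).
$$
By Lemma \ref{lem:psi}(b), this is at most the right side of \eqref{eq:claim}. Equality holds up to $O(1)$ at $x=\sqrt v\,x_v(\ell_*)$, which is $x_*+O(1)$. This proves the claim.

Taking all signals equal in \eqref{eq:Delta}, we conclude that any prior satisfying (P1)--(P3) for $t\in\{1,T\}$, with such a slab $\gamma$, has
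\begin{equation}\label{eq:maxrisk}
\sup_{\theta\in\Theta_n(s)}\rho(\theta,\hat p)=s\Big[(1-v)L-\phi(z_v)\sqrt{2L}+(1-v)\log\frac1{\gamma(x_*)}\Big]+O(s).
\end{equation}

\subsection{The three priors}
\emph{The linked slab.} We have $|m_\eta-m_{\eta_0}|\le|\log(\eta/\eta_0)|$. Thus $\eta\gamma_\eta\le(1\vee\eta/\eta_0)^2\eta_0\gamma_{\eta_0}$ for all $\eta$, and $\eta\gamma_\eta\ge\eta_0\gamma_{\eta_0}$ for $\eta\ge\eta_0$. So (P1)--(P3) hold with $\gamma=\gamma_{\eta_0}$. This slab has $\lambda=1$, satisfies \eqref{eq:ell}, and has $1/(4\e)\le\gamma(x_*)\le1/2$. Hence \eqref{eq:maxrisk} gives the upper bound in \eqref{eq:second}. The lower bound is \eqref{eq:twopoint} below. This proves \eqref{eq:second} and (c), and (a) then follows from \eqref{eq:maxrisk}.

\emph{The Horseshoe.} Condition (P3) is immediate. We verify (P1) and (P2) with $\gamma$ the Cauchy density, for which $(\gamma*\phi_t)(y)\asymp1/(1+y^2)$ by \eqref{eq:conv}. We have
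$$
F_\eta(y)=\int_0^\infty(1+t\sigma^2)^{-1/2}\exp\Big\{\frac{t^2\sigma^2y^2}{2(1+t\sigma^2)}\Big\}\frac{2\eta\d\sigma}{\pi(\eta^2+\sigma^2)}.
$$
Equivalently, $\phi_tF_\eta$ is a mixture of $N(0,1/t+\sigma^2)$ densities. Jensen's inequality gives
$$
\log F_\eta\ge-\frac\eta\pi\int_0^\infty\frac{\log(1+t\sigma^2)}{\sigma^2}\d\sigma=-\eta\sqrt t.
$$
For $\eta\le1/2$, the range $1+|y|\le\sigma\le2+2|y|$ contributes at least $c\eta/(1+y^2)$ to $\phi_t(y)F_\eta(y)$. These two bounds give (P1). For any $\eta$, the range $\sigma\le1/(1+|y|)$ contributes at most $\e^{t^2/2}\phi_t(y)$. The remaining values of $\sigma$ contribute at most
$$
C\eta(1+|y|)\e^{-y^2/4}+C\eta\int_1^\infty\sigma^{-3}\e^{-y^2/(4\sigma^2)}\d\sigma\le\frac{C\eta}{1+y^2}.
$$
This gives (P2). Since $\log[1/\gamma(x_*)]=\log L+O(1)$, part (b) follows from \eqref{eq:maxrisk}.

Finally, if $x^2\ge12\log n$, then $\ell(x)\le x^2/12+\log(1+x^2)+C$ for the Cauchy slab. Either $\ell(x)\le x^2/8$, so that $\Delta(x)\le1$, or $\ell(x)$ and hence $\Delta(x)$ is bounded by a constant. With \eqref{eq:Delta}, this proves Remark \ref{rem:thetamin}. \qed

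\section{Lower Bounds}\label{sec:lower}
For a compactly supported prior $Q$ and a matrix $A$, write $I_Q(A)$ for the mutual information between $\beta\sim Q$ and $A\beta+Z$. Let $\bar X=(X',\wt X')'$. The Bayes predictive risk of $Q$ is $I_Q(\bar X)-I_Q(X)$. We use the identity of \cite{gsv}, which says that $\frac{\mathrm d}{\mathrm dt}I_Q(\sqrt tA)$ is half the minimum mean squared error for estimating $A\beta$ from $\sqrt tA\beta+Z$. That error decreases in $t$, so $t\mapsto I_Q(\sqrt tA)$ is concave. The next lemma is a case of the entropic Kneser--Poulsen theorem of Aishwarya and Li \cite{al}, and we include its short proof.

\begin{lemma}\label{lem:compare}
If $\|A_0(\beta-\beta')\|\le\|A_1(\beta-\beta')\|$ for all $\beta,\beta'$ in the support of $Q$, then $I_Q(A_0)\le I_Q(A_1)$.
\end{lemma}
\begin{proof}
Observe $\sqrt{1-t}A_0\beta+Z_0$ and $\sqrt tA_1\beta+Z_1$, with independent noises. Let $\beta'$ be a posterior draw that is conditionally independent of $\beta$. Apply the identity of \cite{gsv} to each observation conditionally on the other. The derivative of the mutual information in $t\in(0,1)$ is then $\frac14\E[\|A_1(\beta-\beta')\|^2-\|A_0(\beta-\beta')\|^2]\ge0$.
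\end{proof}

\subsection{Block priors}
Consider the normal means model in dimension $p$, and abbreviate $I_Q(\sqrt tI)$ to $I_Q(t)$. Following \cite{mj15}, form $s$ blocks of length $n_0=\lfloor p/s\rfloor$, so that $L-2\le\log n_0\le L$. Independently in each block, put a spike of height $\xi\sim H$ at a uniformly chosen position. Then $I_Q(1)\le s\,\E\xi^2/2$. Within a block, the marginal likelihood ratio against zero is $n_0^{-1}\sum_j(H*\phi_T)(W_j)/\phi_T(W_j)$. Jensen's inequality over the null coordinates gives
\begin{equation}\label{eq:block}
I_Q(T)\ge-s\,\E\log\left[\e^{-T\xi^2/2-\sqrt T\xi Z}+\frac{(H*\phi_T)(\xi+Z/\sqrt T)}{n_0\sqrt T\,\phi(Z)}\right].
\end{equation}

First suppose $n_0\ge2$, and let $H$ be the point mass at $\sqrt v\,x$, where $v=1/T$ and $x=x_v(\log n_0)$. The second term in the bracket is $1/n_0$, so $I_Q(T)\ge s[\psi(x,\log n_0)-\log2]$. Use the equality case of Lemma \ref{lem:psi}(b), together with $x\le\sqrt{2L}+2|z_v|$ and $|z|\phi(z)\le1/4$. This gives
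\begin{equation}\label{eq:twopoint}
I_Q(T)-I_Q(1)\ge s\big[(1-v)L-\phi(z_v)\sqrt{2L}-4\big].
\end{equation}
If $n_0=1$, the right side is negative and the bound is trivial.

Next let $L$ be large and $T\ge L^2$, and take $H$ uniform on $[1,2]$. Then $H*\phi_T\le1$. With $\ell=\log n_0+\frac12\log T$, \eqref{eq:block} gives $I_Q(T)\ge s[\E\psi(\sqrt T\xi,\ell)-C]$. Since $\sqrt T\ge2\sqrt{2\ell}$, Lemma \ref{lem:psi}(a) yields $I_Q(T)-I_Q(1)\ge s(\ell-C)$.

When $T\le L^2$ we have $\frac12\log T\le\sqrt L$, and we use \eqref{eq:twopoint}. So for all large $L$ and every $T>1$, some compactly supported $Q$ on $\Theta_p(s)$ satisfies
\begin{equation}\label{eq:allT}
I_Q(T)-I_Q(1)\ge M(s,T)-Cs\sqrt L.
\end{equation}

\subsection{Proof of Theorem \ref{thm:const}(b)}
Put $\omega=(\delta+L^{-1/2})^{1/2}$. We may assume that $\omega$ is small, since otherwise the claim is vacuous. Define
$$
\chi=\frac{1-\delta}{1+\delta},\qquad T_1=1+\chi(T-1),\qquad T_2=T_1\vee(1+\omega).
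$$
Then $\chi T_2>1$. Let $\sqrt{(1+\delta)\nu}\,\beta$ have the law $Q$ given by \eqref{eq:allT} for the value $\chi T_2$. Let $J(t)$ be the mutual information between $\beta$ and $\sqrt tX\beta+Z$.

For $2s$-sparse $b$ we have $\|\bar Xb\|^2\ge T_1\|Xb\|^2$. Lemma \ref{lem:compare} and concavity give
$$
R(s)\ge J(T_1)-J(1)\ge\frac{T_1-1}{T_2-1}\,[J(T_2)-J(1)].
$$
Lemma \ref{lem:compare} also gives $J(1)\le I_Q(1)$ and $J(T_2)\ge I_Q(\chi T_2)$. Therefore
$$
J(T_2)-J(1)\ge M(s,\chi T_2)-Cs\sqrt L\ge M(s,T_2)-C\omega^2sL\ge(1-C\omega)M(s,T_2),
$$
where the last step uses $M(s,T_2)\ge\omega sL/2$. On $[1,1+\omega]$, the derivative of $M(s,\cdot)$ varies by a factor of at most $(1+\omega)^2$. Hence $\frac{T_1-1}{T_2-1}M(s,T_2)\ge(1+\omega)^{-2}M(s,T_1)$. Finally, $M(s,T_1)\ge\chi M(s,T)$ by concavity. \qed

\section{Proof of Theorem \ref{thm:bayesreg}}\label{sec:bayesreg}
Write $\mu=X\beta_0$, $Y=\mu+Z$ and $d_S=\|(I-P_S)\mu\|$. Put $w_S=\e^{-(1+3\epsilon)h(|S|)}$ and $\alpha=1-\epsilon$, so that $\alpha(1+3\epsilon)\ge1+\epsilon$. The function $h$ is increasing on $[0,p]$. Integrating the likelihood ratio against \eqref{eq:jeff} gives
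$$
\Lambda=\sum_Sw_S\,\e^{\xi_S},\qquad \xi_S=\tfrac12\|Z\|^2-\tfrac12\|(I-P_S)Y\|^2,
$$
where the sum is over models with $G_S$ invertible. For the combined data $(Y,\wt Y)$ it gives
$$
\bar\Lambda=\sum_Sw_S\det(I+G_S^{-1}\wt G_S)^{-1/2}\,\e^{\bar\xi_S},
$$
where $\bar\xi_S$ and $\bar d_S$ are defined with $\bar X$ in place of $X$. As in Lemma 10 of \cite{rockova},
$$
\rho(\beta_0,\hat p)=\E\log\Lambda-\E\log\bar\Lambda.
$$
We have $\E\bar\xi_A=(|A|-\bar d_A^2)/2$. Keeping a single term $A\subseteq S_0$ of $\bar\Lambda$ therefore gives
\begin{equation}\label{eq:single}
-\E\log\bar\Lambda\le(1+3\epsilon)h(|A|)+\tfrac12\log\det(I+G_A^{-1}\wt G_A)+\tfrac12\bar d_A^2.
\end{equation}
For $\Lambda$ we use fractional moments, a standard device in Bayesian asymptotics (see \cite{zhang}). For finitely many positive random variables $y_j$,
\begin{equation}\label{eq:frac}
\E\log\sum_jy_j\le\frac1\alpha\log\sum_j\E y_j^\alpha.
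\end{equation}

\subsection{Arbitrary designs}
We have $\xi_S=\frac12\|P_SZ\|^2-Z'(I-P_S)\mu-\frac12d_S^2$, and the two random terms are independent. So $\E\e^{\alpha\xi_S}=\epsilon^{-|S|/2}\e^{-\alpha\epsilon d_S^2/2}\le\epsilon^{-|S|/2}$. By \eqref{eq:frac} and $\binom pk\le(\e p/k)^k$,
$$
\E\log\Lambda\le\alpha^{-1}\log\sum_{k\ge0}(\e\sqrt\epsilon/16)^k\le2.
$$
Together with \eqref{eq:single} for $A=S_0$, this proves (a).

\subsection{Nearly orthogonal designs}
Put $T=1+\kappa$ and $v=1/T$. Define
$$
\Gamma=\min_{A\subseteq S_0}\{h(|A|)+d_A^2/2\},
$$
so that $\Gamma\le h(s)$. For $A\subseteq S_0$ we have $\bar d_A^2\le Td_A^2$ and $\det(I+G_A^{-1}\wt G_A)\le T^s$. Average \eqref{eq:single} with weight $1-v$ on $S_0$ and weight $v$ on the minimizing $A$. This gives
\begin{equation}\label{eq:avg}
-\E\log\bar\Lambda\le(1-v)h(s)+\Gamma+3\epsilon h(s)+\tfrac s2\log T.
\end{equation}
It remains to show that $\E\log\Lambda$ nearly cancels $\Gamma$.

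Write $S=A\cup A'$ with $A=S\cap S_0$ and $A'=S\setminus S_0$. Let $Z_0=P_{S_0}Z$. Let $Z_{A'}$ be the projection of $Z$ onto the column span of $(I-P_{S_0})X_{A'}$, and put $\zeta_{A'}=\|Z_{A'}\|$. Then $\zeta_{A'}^2$ is chi-squared with at most $|A'|$ degrees of freedom. Decompose $P_SY=y+y_0+y_1$. Here $y$ lies in the span of $X_A$, the sum $y_0+y_1$ lies in the span of $X_{A'}$, and $y_0=P_{S_0}(y_0+y_1)$. By Pythagoras' theorem,
$$
\xi_S=\tfrac12\big(\|Z_0\|^2+\zeta_{A'}^2-f_0^2-f_1^2\big),\qquad f_0=\|\mu+Z_0-y-y_0\|,\quad f_1=\|Z_{A'}-y_1\|.
$$
If $|A'|\le s/\epsilon$, the design condition gives $\|y_0\|\le\epsilon\|y_1\|\le\epsilon(f_1+\zeta_{A'})$. Hence
$$
d_A\le\|\mu-y\|\le f_0+\epsilon f_1+\|Z_0\|+\epsilon\zeta_{A'}.
$$
By Cauchy--Schwarz, $d_A^2\le(1+4\epsilon)\big(f_0^2+f_1^2+\|Z_0\|^2/\epsilon+\epsilon\zeta_{A'}^2/2\big)$. So for every $S$,
\begin{equation}\label{eq:xi}
\xi_S\le\frac{\|Z_0\|^2}\epsilon+\frac{1+\epsilon/2}2\,\zeta_{A'}^2-\frac{d_A^2}{2(1+4\epsilon)}\,\mathbb I(|A'|\le s/\epsilon).
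\end{equation}

Let $j=|A|$ and $k=|A'|$. Since $\alpha(1+\epsilon/2)\le1-\epsilon/2$, we have $\E\exp\{\alpha(1+\epsilon/2)\zeta_{A'}^2/2\}\le(2/\epsilon)^{k/2}$. The inequality $h(j)+h(k)-h(j+k)\le(j+k)\log2$ gives
$$
w_S^\alpha\le2^{j+k}\exp\{-h(j)-h(k)-\epsilon h(k)\}.
$$
If $k\le s/\epsilon$, then
$$
h(j)+\frac{\alpha d_A^2}{2(1+4\epsilon)}\ge\Gamma-5\epsilon h(s).
$$
If $k>s/\epsilon$, then $\epsilon h(k)\ge\epsilon h(s/\epsilon)=h(s)-s\log(1/\epsilon)\ge\Gamma-s/\epsilon$. Now take the factor $\e^{\|Z_0\|^2/\epsilon}$ in \eqref{eq:xi} outside the sum $\Lambda$, and apply \eqref{eq:frac} to the rest:
$$
\E\log\Lambda\le\frac s\epsilon+\frac1\alpha\Big[-\Gamma+5\epsilon h(s)+\frac s\epsilon+\log\sum_{A\subseteq S_0}2^{|A|}+\log\sum_{k\ge0}\Big(\frac{\e\sqrt{2\epsilon}}8\Big)^k\Big].
$$
This is at most $-\Gamma+C(\epsilon h(s)+s/\epsilon)$. Adding \eqref{eq:avg} and using $h(s)\le sL+Cs/\epsilon$ proves (b). \qed

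\section{Proof of Theorem \ref{thm:const}(a)}\label{sec:upper}
Put $T=1+\kappa$, $v=1/T$ and $L_k=\log(\e p/k)$. Let
$$
f(k)=k\big[(1-v)(L_k+\tfrac12\log L_k+5)+\tfrac12\log T\big]\quad(1\le k\le p),\qquad f(0)=f(1).
$$
The function $f$ is nondecreasing. It therefore suffices to find $\hat p$ with $\rho(\beta,\hat p)\le f(\|\beta\|_0)$ on $\Theta_p(\bar s)$.

\subsection{Bayes risks}
Let $Q$ be a finitely supported prior on $\Theta_p(\bar s)$, and put $J(t)=I_Q(\sqrt tX)$. By Lemma \ref{lem:compare}, the Bayes risk of $Q$ is at most $J(T)-J(1)$. We bound this increment by an average increment over a longer interval, in the spirit of Yang and Barron \cite{yb}.

Let $q_k=Q(\|\beta\|_0=k)$, and let $J_k$ be the analogue of $J$ for $Q$ conditioned on $\|\beta\|_0=k$. The difference $J-\sum_kq_kJ_k$ is the information about $\|\beta\|_0$. It lies between $0$ and the entropy of $(q_k)$, which is at most $\sum_kq_k(k+1)\log2$. By concavity,
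$$
J(T)-J(1)\le\frac{T-1}{T-1/2}\sum_kq_k\big[(k+1)\log2+J_k(T)-J_k(1/2)\big].
$$
We have $J_0=0$. For $k\ge1$ put $t_k=1/(2L_k)\le1/2$. The support of $\beta$ has entropy at most $kL_k$. Given the support, least squares estimates $X\beta$ with mean squared error at most $k/t$. The identity of \cite{gsv} thus gives
$$
J_k(T)-J_k(t_k)\le kL_k+\frac k2\log(T/t_k).
$$
By concavity again, $J_k(T)-J_k(1/2)\le\frac{T-1/2}{T-t_k}[J_k(T)-J_k(t_k)]$. Now use
$$
\frac{T-1}{T-1/2}\le2(1-v),\qquad\frac{T-1}{T-t_k}\le\min\{1,\ (1-v)(1+1/L_k)\}.
$$
The coefficient of $q_k$ is then at most
$$
(1-v)\Big[2(k+1)\log2+k\Big(1+\frac1{L_k}\Big)\Big(L_k+\frac12\log(2L_k)\Big)\Big]+\frac k2\log T\le f(k)
$$
for $k\ge1$, and at most $2(1-v)\log2\le f(0)$ for $k=0$. So the Bayes risk of $Q$ is at most $\sum_kq_kf(k)$.

\subsection{From Bayes risks to a single rule}
Choose finite sets $F_1\subset F_2\subset\cdots\subset\Theta_p(\bar s)$ whose union contains a dense subset of each $\Theta_p(k)$, $k\le\bar s$. For each $j$, some $\hat p_j$ satisfies $\rho(\beta,\hat p_j)\le f(\|\beta\|_0)+1/j$ on $F_j$. To see this, note that the vectors in $\R^{F_j}$ that dominate a risk function form a convex set. If no such $\hat p_j$ existed, a separating hyperplane would give a prior on $F_j$ with Bayes risk at least $\sum_kq_kf(k)+1/j$. That contradicts the bound above.

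Any sequence of nonnegative measurable functions on a probability space has forward convex combinations that converge almost surely in $[0,\infty]$ \cite[Lemma A1.1]{ds}. Apply this under a Gaussian measure on $\R^{n+m}$ to get $g_j\in\mathrm{conv}(\hat p_j,\hat p_{j+1},\dots)$ with $g_j\to g$ almost everywhere. By convexity, $g_j$ satisfies the same risk bound as $\hat p_j$. By Fatou's lemma, $\int g(\wt y\mid y)\d\wt y\le1$ for almost every $y$. Add the missing mass to $g$ to obtain a predictive density $\hat p\ge g$.

Under $\beta$, the ratio $g_j(\wt Y\mid Y)/\pi(\wt Y\mid\beta)$ has mean one, so the positive parts of its logarithm are uniformly integrable. Fatou's lemma then gives $\rho(\beta,\hat p)\le f(\|\beta\|_0)$ on $\bigcup_jF_j$. Finally, with $\pi_\beta=\pi(\wt y\mid\beta)$,
$$
\rho(\beta,\hat p)=\iint\pi(y\mid\beta)\big[\pi_\beta\log(\pi_\beta/\hat p)-\pi_\beta+\hat p\big]\d\wt y\d y.
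$$
The integrand is nonnegative and continuous in $\beta$, so the risk is lower semicontinuous. The bound $f(k)$ therefore extends to all of $\Theta_p(k)$. \qed

\end{document}
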